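\documentclass{amsart}
\usepackage{amssymb}

\def\PP{{\mathbb P}}
\def\Ecal{{\mathcal E}}
\def\Hcal{{\mathcal H}}
\def\tto{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The $a$-number of Fermat varieties without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van der Geer and Katsura on the
$a$-number of Fermat Calabi-Yau varieties. It rests on the Cartier
isomorphism and the cohomology of line bundles on projective space, and
it applies to Fermat varieties of any degree prime to the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p$ the middle de Rham cohomology of a variety has a
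distinguished subspace, the image of Frobenius. Van der Geer and Katsura
\cite{GK1} defined the $a$-number as the depth of this subspace in the
Hodge filtration, thereby extending an invariant of Oort from abelian
varieties to other varieties. Their main calculation
\cite[Theorem 8.2]{GK1} concerns the Fermat hypersurface of degree $r+1$
in $\PP^r$: its $a$-number is the remainder of $p-1$ on division by $r+1$.
They find it by writing cohomology classes as residues, applying Frobenius
and lowering the order of the pole.

It is not necessary to calculate Frobenius. Its image is an eigenline for
the diagonal automorphisms, with a character that we know in advance, and
it suffices to see that this character occurs in just one Hodge group. The
Fermat variety is a cover of a projective space $\PP^n$, and there the
required vanishing comes down to the fact that $O(-1),\ldots,O(-n)$ have no
cohomology. The argument stays in characteristic $p$ and treats small and
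large primes alike.

We first describe how the Hodge and conjugate filtrations behave under a
group action. Next we prove the vanishing and deduce the theorem
(Theorem \ref{main}), together with a formula for arbitrary degree. We also
recover the results of \cite{GK1} on the quintic surface and the cubic
sevenfold. The last section gives the origin of the ingredients and
compares the proof with earlier ones.

\section{The Two Filtrations and a Group Action}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$
be a smooth projective variety of dimension $n\geq 1$ over $k$, and put
$H=H^n_{\rm dR}(X)$. We write $\Hcal^j$ for the cohomology sheaves of
$\Omega_X^{\bullet}$. The spectral sequences of hypercohomology
$$
E_1^{ji}=H^i(X,\Omega_X^j)\Longrightarrow H^{i+j}_{\rm dR}(X),
\qquad
E_2^{ij}=H^i(X,\Hcal^j)\Longrightarrow H^{i+j}_{\rm dR}(X)
$$
define on $H$ the decreasing Hodge filtration $F^{\bullet}$ and the
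increasing conjugate filtration $G_{\bullet}$. The quotients $F^j/F^{j+1}$
and $G_j/G_{j-1}$ are the limit terms with $i=n-j$.

We use Cartier's theorem, cf.\ \cite[Theorem 7.2]{Ka}: the rules
$f\mapsto f^p$ and $df\mapsto f^{p-1}df$ define a $p$-linear isomorphism of
sheaves of graded rings
$$
C^{-1}\colon \bigoplus\nolimits_j\Omega_X^j\tto\bigoplus\nolimits_j\Hcal^j .
$$
Thus $G_0$, the image of $H^n(X,\Hcal^0)$, is the image of $H^n(X,O_X)$
under Frobenius. For $G_0\neq 0$ the $a$-number is
$$
a(X)=\max\{j: G_0\subseteq F^j\}.
$$
In \cite{GK1} the spectral sequences are assumed to degenerate. We shall
not use this assumption; for Fermat varieties it is verified in Section 5.

Now let a finite abelian group $\Gamma$ of order prime to $p$ act on $X$.
A subscript $\chi$ denotes the eigenspace for a character
$\chi\colon\Gamma\to k^*$. Taking eigenspaces is an exact functor. The map
$C^{-1}$ commutes with $\Gamma$, as one sees from its defining rules, and
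it raises eigenvalues to the $p$-th power. So it gives $p$-linear
bijections
$$
H^i(X,\Omega_X^j)_{\chi}\tto H^i(X,\Hcal^j)_{\chi^p}. \eqno(1)
$$

\begin{lemma}\label{lines}
Suppose that $H^i(X,\Omega_X^j)_{\chi}$ has dimension $1$ for
$(i,j)=(n-\nu,\nu)$ and vanishes for all other $(i,j)$. Then
\begin{enumerate}
\item[i)] $H_{\chi}$ is a line that lies in $F^{\nu}$ and not in
$F^{\nu+1}$;
\item[ii)] $H_{\chi^p}$ is a line that lies in $G_{\nu}$ and not in
$G_{\nu-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\chi$-part of the first spectral sequence has only one non-zero term,
a line in position $(i,j)=(n-\nu,\nu)$, and this term must survive. By (1)
the same holds for the $\chi^p$-part of the second.
\end{proof}

\section{Cohomology of Fermat Hypersurfaces}

Let $m\geq 2$ be prime to $p$. From now on $X\subset\PP^{n+1}$ is the
Fermat variety
$$
x_0^m+\cdots+x_{n+1}^m=0 .
$$
Put $V=\{c\in k^{n+2}:\sum c_i=0\}$ and let $Y\cong\PP^n$ be the space of
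lines in $V$, that is, the hyperplane $y_0+\cdots+y_{n+1}=0$. Setting
$y_i=x_i^m$ gives a finite map $\pi\colon X\to Y$.

The group $\Gamma=\mu_m^{n+2}/\mu_m$ acts on $X$ over $Y$ by scaling the
coordinates. Its characters $\zeta\mapsto\prod\zeta_i^{w_i}$ correspond to
the vectors $w=(w_0,\ldots,w_{n+1})$ with $0\leq w_i<m$ and
$\sum w_i\equiv 0 \pmod m$. We set
$$
|w|=\frac{1}{m}\sum w_i,\qquad \nu(w)=n+1-|w|,
$$
and we call $w$ \emph{regular} if no $w_i$ is zero. The $p$-th power of the
character $w$ is $pw$, with entries reduced modulo $m$. It is regular if
and only if $w$ is. Let $D_w\subset Y$ be the union of the hyperplanes
$y_i=0$ for which $w_i\neq 0$.

\begin{lemma}\label{sheaf}
The map $\omega\mapsto x^w\pi^*\omega$ is an isomorphism
$$
\Omega_Y^j(\log D_w)(-|w|)\cong(\pi_*\Omega_X^j)_w .
$$
\end{lemma}
\begin{proof}
A point of $Y$ has at least two non-zero coordinates, so by symmetry we may
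work over $U=\{y_0y_{n+1}\neq 0\}$. Put $u_i=x_i/x_0$ and
$t_i=u_i^m=y_i/y_0$. For $1\leq i\leq n$ let $\eta_i=dt_i/t_i$ if
$w_i\neq 0$ and $\eta_i=dt_i$ if $w_i=0$. These forms are a basis of
$\Omega^1_Y(\log D_w)$ on $U$.

Since $mu_{n+1}^{m-1}$ is a unit, $du_1,\ldots,du_n$ is a basis of
$\Omega_X^1$ on $\pi^{-1}(U)$. Hence $\pi_*\Omega_X^j$ has an $O_U$-basis
consisting of the eigenvectors
$$
u_1^{e_1}\cdots u_{n+1}^{e_{n+1}}\bigwedge_{i\in I}du_i,
\qquad 0\leq e_i<m,\quad I\subseteq\{1,\ldots,n\},\quad \#I=j .
$$
For each $I$ exactly one of them has character $w$. Because
$du_i/u_i=m^{-1}dt_i/t_i$, it equals
$m^{-j}x^wy_0^{-|w|}\bigwedge_{i\in I}\eta_i$. So our map takes a basis to
a basis.
\end{proof}

\begin{proposition}\label{hodge}
For regular $w$ the space $H^i(X,\Omega_X^j)_w$ has dimension $1$ if
$(i,j)=(n-\nu(w),\nu(w))$ and vanishes otherwise.
\end{proposition}
\begin{proof}
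Put $s=|w|$, so that $1\leq s\leq n+1$, and fix $j$ with $0\leq j\leq n$.
By Lemma \ref{sheaf} we have to find the cohomology of
$\Ecal=\Omega_Y^j(\log D_w)(-s)$. The map
$$
V\otimes O_Y\tto\Omega_Y^1(\log D_w),\qquad c\mapsto\sum c_i\,dy_i/y_i,
$$
is surjective, since its image contains the local bases $dt_i/t_i$. It
kills the tautological subbundle $O_Y(-1)$ spanned by
$y=(y_0,\ldots,y_{n+1})$, since $\sum dy_i=0$. Comparing ranks we get
$$
\Omega_Y^1(\log D_w)\cong(V\otimes O_Y)/O_Y(-1). \eqno(2)
$$
Consider the Koszul complex with terms $K^l=\wedge^lV\otimes O_Y(l-j-s)$
and differential $\alpha\mapsto y\wedge\alpha$. It is exact because $y$
vanishes nowhere, and by (2) the cokernel of $K^{j-1}\to K^j$ is $\Ecal$.
So it breaks into two exact sequences
$$
0\to K^0\to\cdots\to K^j\to\Ecal\to 0,
\qquad
0\to\Ecal\to K^{j+1}\to\cdots\to K^{n+1}\to 0 .
$$
The twists of the $K^l$ run from $-j-s$ to $-s$ in the first and from
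$1-s$ to $n+1-j-s$ in the second.

On $Y\cong\PP^n$ all cohomology groups of $O(-1),\ldots,O(-n)$ vanish.
Hence $\Ecal$ has no cohomology if $j+s\leq n$, by the first sequence, or
if $j+s\geq n+2$, by the second. There remains the case $j+s=n+1$, that
is, $j=\nu(w)$. Then $K^1,\ldots,K^j$ have no cohomology and
$K^0=O(-n-1)$, so $H^i(Y,\Ecal)\cong H^{i+j}(Y,O(-n-1))$. This is $k$ for
$i=n-j$ and zero otherwise.
\end{proof}

\section{The $a$-number of Fermat Varieties}

By Proposition \ref{hodge} we may apply Lemma \ref{lines} to every regular
$w$, with $\nu=\nu(w)$. This yields \cite[Theorem 8.2]{GK1} at once. The
condition on $p$ below only says that $X$ is smooth.

\begin{theorem}\label{main}
Let $r\geq 2$, let $p$ be a prime not dividing $r+1$, and let $X$ be the
Fermat variety of degree $r+1$ in $\PP^r$. Then $0\leq a(X)\leq r-1$ and
$a(X)\equiv p-1\pmod{r+1}$.
\end{theorem}
\begin{proof}
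Here $n=r-1$ and $m=r+1$. For $1\leq c\leq r$ the vector $(c,\ldots,c)$ is
regular, with $\nu=r-c$. Take $w=(r,\ldots,r)$. By Lemma \ref{lines} ii)
the line $H_{pw}$ lies in $G_0$, and it equals $G_0$ because
$\dim H^n(X,O_X)=1$. Write $p\equiv b\pmod{r+1}$ with $1\leq b\leq r$. All
entries of $pw$ are $r+1-b$, so Lemma \ref{lines} i), applied to $pw$,
gives $a(X)=\nu(pw)=b-1$.
\end{proof}

For $r=p$ we obtain $a(X)=\dim(X)$, as in \cite[Corollary 8.3]{GK1}. Other
degrees are no harder.

\begin{theorem}\label{general}
Let $X$ be the Fermat variety of dimension $n$ and degree $m\geq n+2$,
with $m$ prime to $p$. Then $G_0$ is the direct sum of the lines $H_{pw}$
with $\nu(w)=0$, and
$$
a(X)=\min\{\nu(pw):\nu(w)=0\}.
$$
\end{theorem}
\begin{proof}
By Lemma \ref{sheaf} we have $H^n(X,O_X)_w=H^n(Y,O(-|w|))$, which vanishes
for $|w|\leq n$. So by (1) we have $(G_0)_{pw}=0$ unless $\nu(w)=0$. If
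$\nu(w)=0$ then $w$ is regular, because $n+1$ entries less than $m$ cannot
add up to $(n+1)m$. Now apply Lemma \ref{lines} ii) to $w$ and
Lemma \ref{lines} i) to $pw$.
\end{proof}

As an example we get \cite[Theorem 8.1]{GK1}.

\begin{corollary}
The Fermat quintic surface has $a$-number $0,1,1,2$ for
$p\equiv 1,2,3,4\pmod 5$ respectively.
\end{corollary}
\begin{proof}
Up to order the only $w$ with $\nu(w)=0$ is $(3,4,4,4)$. In the four cases
$pw$ is $(3,4,4,4)$, $(1,3,3,3)$, $(4,2,2,2)$, $(2,1,1,1)$, with
$\nu(pw)=0,1,1,2$.
\end{proof}

\section{The Other Characters}

The results above did not need the groups $H^i(X,\Omega^j_X)_w$ with $j>0$
and $w$ not regular. We determine them in order to treat the higher steps
of the conjugate filtration. For $w=0$ Lemma \ref{sheaf} gives the Hodge
cohomology of $\PP^n$, which is concentrated in the bidegrees with $i=j$.

\begin{lemma}
If $w\neq 0$ is not regular then $H^i(X,\Omega_X^j)_w=0$ for all $i$
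and $j$.
\end{lemma}
\begin{proof}
We may assume that the non-zero entries are $w_0,\ldots,w_{e-1}$ with
$e\leq n+1$. Then $1\leq|w|\leq e-1$. In the coordinates $y_0,\ldots,y_n$
on $Y$ the logarithmic Euler sequence reads
$$
0\to\Omega_Y^1(\log D_w)\to O_Y^{\,e}\oplus O_Y(-1)^{n+1-e}\to O_Y\to 0 .
$$
The summands correspond to $dy_i/y_i$ for $i<e$ and to $dy_i$ for
$i\geq e$, and the last map is $(1,\ldots,1,y_e,\ldots,y_n)$. Its kernel is
isomorphic to $O_Y^{\,e-1}\oplus O_Y(-1)^{n+1-e}$. Therefore
$\Omega_Y^j(\log D_w)(-|w|)$ is a sum of line bundles $O_Y(-l)$ with
$1\leq l\leq |w|+n+1-e\leq n$, and it has no cohomology.
\end{proof}

So for every character the Hodge cohomology is zero, or a single line, or
concentrated in even total degree. In view of (1) both spectral sequences
degenerate. Moreover, for odd $n$ the space $H$ is the sum of the lines
$H_w$ with $w$ regular. This gives \cite[Theorem 8.4]{GK1}.

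\begin{corollary}
For the Fermat cubic in $\PP^8$ the number
$a'(X)=\max\{j:G_2\subseteq F^j\}$ is $2$ if $p\equiv 1\pmod 3$ and $5$ if
$p\equiv 2\pmod 3$.
\end{corollary}
\begin{proof}
The only regular $w$ with $\nu(w)\leq 2$ is $w=(2,\ldots,2)$. As $G_2$ is
stable under $\Gamma$, Lemma \ref{lines} shows that $G_2=H_{pw}$ and
$a'(X)=\nu(pw)$. In the first case $pw=w$ has $\nu=2$, and in the second
$pw=(1,\ldots,1)$ has $\nu=5$.
\end{proof}

\section{Relation with Earlier Work}

The calculation in \cite{GK1} is brief, but it depends on three facts that
are stated without proof in Section 7 of that paper: the presentation of
primitive de Rham cohomology by residues, the agreement of the pole order
filtration with the Hodge filtration, and a formula for Frobenius in this
presentation. The Frobenius image has a pole of order $\gamma=pr$, for
which the factor $(\gamma-1)!$ in the residue map is zero in $k$, so one
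also has to keep track of powers of $p$. The proof above needs none of
this.

For $p\geq r^2-r-1$ Theorem \ref{main} also follows from the work of Bhatt
and Singh \cite[\S 4]{BS}. They express the $F$-pure threshold through the
$a$-number by means of a theorem of Ogus \cite{Og2} on the Hasse
invariant, and Hern\'andez \cite{He} determined the threshold of a diagonal
form. Fermat surfaces of any degree are treated in \cite{GK2} through
products of Fermat curves. The $a$-number is defined there as
$\max\{j:G_0\cap F^j\neq 0\}$; for that variant one replaces the minimum
in Theorem \ref{general} by the maximum.

The ingredients of our proof are known, and we claim only their
combination into a direct argument. The eigenlines in the cohomology of a
Fermat variety and their Hodge types are classical in characteristic zero,
cf.\ \cite{Og1}, \cite[\S 7]{De}. That Frobenius multiplies characters by
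$p$ is also an old observation, cf.\ \cite{Ko}, and Pries and Ulmer
\cite{PU} use the resulting permutation to find Ekedahl-Oort types of
quotients of Fermat curves. One could derive Proposition \ref{hodge} from
the classical result by lifting $X$, but this takes both the
characteristic zero calculation and the freeness of the Hodge cohomology
of the lifting. Section 3 replaces both. Lemma \ref{sheaf} is a case of the
standard formula for tame abelian covers, cf.\ \cite[\S 3]{EV}, and cf.\
\cite{Ar} for its use with hyperplane arrangements. The isomorphism (2) is
found in Dolgachev and Kapranov \cite{DK}.

\begin{remark}
The agreement with Oort's invariant, \cite[Proposition 6.1]{GK1}, can
likewise be read off from a basis adapted to both filtrations. Here the
argument is essentially the original one. Let $A$ be an abelian variety of
dimension $g$. By Oda \cite{Od} the space $M=H^1_{\rm dR}(A)$ is the
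contravariant Dieudonn\'e module of $A[p]$, the image of Verschiebung is
$M'=H^0(A,\Omega_A^1)$, and the image $M''$ of Frobenius also has dimension
$g$. Thus ${\rm Hom}(\alpha_p,A)$ has dimension
$a=\dim M/(M'+M'')=\dim (M'\cap M'')$. Choose a basis of $M$ that contains
bases of $M'$ and $M''$. In $H^g_{\rm dR}(A)=\wedge^gM$ the step $F^j$ is
spanned by the monomials with at least $j$ factors in $M'$, while
$G_0=\wedge^gM''$ is spanned by one monomial with exactly $a$ such factors.
Hence $a(A)=a$.
\end{remark}

\end{document}
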